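\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tr}{\mathrm{tr}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Parity-Odd Correlators from CFT in Momentum Space\\[1mm]
and Chiral Anomalies in Every Even Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The conformal Ward identities (CWIs) in momentum space are known to fix the
four-dimensional $VVA$ and $AAA$ correlators in terms of the chiral anomaly. We solve
the corresponding problem in every even dimension $d=2n\geq4$, where the anomaly appears
in the parity-odd function of $n+1$ currents. Every solution is a single determinant
built from the gradient of one potential. The CWIs hold if and only if this potential is
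a scalar conformal correlator in $d+2$ dimensions, and the chiral anomaly is its scale
anomaly. At $d=4$ we recover the known results. For $d\geq6$ the solutions with a given
anomaly form an infinite-dimensional space, in which the fermion loop and the
Chern--Simons vertex are different points. The soft-photon relation $w_L=2w_T$
nevertheless holds in all these dimensions. The same determinant maps conserved
correlators of spins $\ell_i-1$ in $d+2$ dimensions to parity-odd correlators of spins
$\ell_i$ in $d$ dimensions, and at separated points the two classes are in one-to-one
correspondence. This gives an explicit correlator for every gauge, mixed or
gravitational anomaly polynomial, including $\langle TTTT\rangle$ at $d=6$.
\end{abstract}

\section{Introduction}

In four dimensions the chiral anomaly determines much more than the divergence of a
current. Conformal symmetry leaves one parity-odd structure for three conserved currents
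\cite{Schreier,Erlich}, so the anomaly coefficient fixes the whole vertex. Corian\`o,
Lionetti and Maglio \cite{CLM} derived this directly in momentum space. They split the
$VVA$ and $AAA$ correlators into an anomaly pole and a transverse part, solved the CWIs
for the latter by 3K integrals, and found the one-loop triangle. The analysis was then
extended to $\langle TTJ_5\rangle$ \cite{CLM2}. More recently the three-current vertex
has been related to a five-dimensional Chern--Simons amplitude and, by a double copy, to
the conformal anomaly \cite{CL}. It has also been studied in twistor variables
\cite{Bala}.

\subsection{Conformal analysis beyond three points}

All these results concern three-point functions at $d=4$. At $d=2n$ the anomaly first
appears in a correlator of $n+1$ currents \cite{ZWZ}: a box at $d=6$, a hexagon at $d=10$.
The transverse sector then has $n^2-1$ form factors, each depending on $n(n+1)/2$
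invariants, and the reduction to 3K integrals of \cite{BMS} is not available. For scalar
operators the CWIs have been solved at any multiplicity by simplex integrals
\cite{simplex}. To our knowledge no such solution has been given for the anomalous
correlators with $d\geq6$. The counting of conformal structures \cite{KSD} and of
seven-dimensional photon amplitudes \cite{CRG} suggests that a free function should
remain at $d=6$, but it gives neither the momentum-space correlator nor its anomaly.

\subsection{The pivot: a potential in $d+2$ dimensions}

Let $W$ be the parity-odd correlator of $N=n+1$ currents, contracted with polarizations
$z_i$, and let $\kappa_i$ be the anomaly coefficient on leg $i$. We are going to prove that
the general solution of its Ward identities is the $(d+1)\times(d+1)$ determinant
\begin{equation}\label{main}
W=\det\begin{pmatrix}
p_1\!\cdot\!\p_{p_1}\Phi-\kappa_1 & z_1\!\cdot\!\p_{p_1}\Phi&\cdots&
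p_n\!\cdot\!\p_{p_n}\Phi-\kappa_n & z_n\!\cdot\!\p_{p_n}\Phi&0\\
p_1&z_1&\cdots&p_n&z_n&z_N
\end{pmatrix},
\end{equation}
where the lower entries are column vectors. The potential $\Phi$ solves the CWIs of $N$
scalars of dimension $d$ in $d+2$ dimensions, with scale anomaly $\sum_i\kappa_i$. It is
an auxiliary object, and no field theory in $d+2$ dimensions is assumed.

Several ingredients have a history. Shifts of the dimension by two are familiar for
Feynman integrals \cite{Tarasov}, for scalar conformal correlators \cite{Caloro} and in
dimensional reduction \cite{PS}. The factorization of a parity-odd structure into an
$\ep$ tensor and a parity-even one is used in \cite{CPPR}. For free fermions,
Alvarez-Gaum\'e and Witten \cite{AGW} reduced the gravitational anomaly to a charged
scalar in a constant electromagnetic field, and Section 4 can be read as a counterpart
of their observation for general conformal correlators. The factorization of the local
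$R\tilde R$ vertex into $F\tilde F$ times $F^2$ is noted in \cite{CL}. What is new here is
the formula \eqref{main}, its completeness, and its extension to all spins.

Section 2 proves \eqref{main}. Section 3 gives explicit potentials, Section 4 treats
stress tensors and higher spins, and Section 5 derives the soft theorem. The tensor
identities and a Fourier transform are collected in two appendices.

\section{The conformal $\langle J\cdots J\rangle$ correlator at $d=2n$}

We work in Euclidean signature and set
\[
d=2n\geq4,\qquad N=n+1,\qquad D=d+2 .
\]
The index $i$ runs from $1$ to $N$, while $j,k,l$ run from $1$ to $n$. We remove the
momentum-conserving delta function and eliminate $p_N=-\sum_jp_j$. The momenta
$p_1,\dots,p_n$ are taken linearly independent, and correlators are assumed smooth on this
set. The polarizations are unconstrained.

\subsection{Longitudinal/Transverse decomposition}

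The function $W$ is linear in each $z_i$, invariant under rotations and odd under
reflections. Its anomalous conservation identities are
\begin{equation}\label{cons}
p_i\cdot\p_{z_i}W=\kappa_i\,\omega_i,\qquad
\omega_i=\ep(p_1,z_1,\dots,\widehat{p_i},\widehat{z_i},\dots,p_N,z_N),\qquad
\kappa\equiv\sum_i\kappa_i ,
\end{equation}
where the hatted vectors are omitted. The constants $\kappa_i$ are arbitrary, so all
distributions of the anomaly are treated together. Flavour indices are spectators. No
lower-point terms appear in \eqref{cons}, because $n$ currents supply only $2n-1$ vectors
and have no parity-odd correlator. With $\pi_iz_i=z_i-p_i(p_i\cdot z_i)/p_i^2$, the
identities \eqref{cons} give
\begin{equation}\label{LT}
W=W_T+\sum_i\kappa_i\,\frac{p_i\cdot z_i}{p_i^2}\,\omega_i,\qquad
W_T=W(\pi_1z_1,\dots,\pi_Nz_N),
\end{equation}
and the second term contains the anomaly poles.

To organize the tensor structures, we denote the $d+1$ vectors
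$(p_1,z_1,\dots,p_n,z_n,z_N)$ by $v_\alpha$, and use the vectors themselves as values of
the label $\alpha$. For a row $t=(t_\alpha)$ of functions of the scalar products
$v_\alpha\cdot v_\beta$ we define
\begin{equation}
[t]\equiv\det\begin{pmatrix}t_\alpha\\ v_\alpha\end{pmatrix}=\sum_\alpha t_\alpha C_\alpha .
\end{equation}
The cofactors $C_\alpha$ are $\ep$ tensors, and $C_{z_i}=\omega_i$. We write $\psi_\alpha$
for the unit rows, so that $[\psi_\alpha]=C_\alpha$. The Schouten identity states that
$[t]=0$ when $t_\alpha=v_\alpha\cdot u$ for some vector $u$.

Split each $z_i$ into components parallel and perpendicular to the $n$-plane of the
momenta. The dependence of $W$ on the perpendicular components is odd under the
reflections of the perpendicular $n$-plane. Each term must therefore contain the
$n$-dimensional $\ep$ tensor, which absorbs $n$ of the $n+1$ polarizations. The last one
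cannot be paired, so it enters through its parallel component. Hence
$W=\sum_i\omega_i\,z_i\cdot\tilde V_i$ with uniquely determined vectors $\tilde V_i$ in the
span of the momenta. Subtracting the row $v_\alpha\cdot\tilde V_N$ we obtain
\begin{equation}\label{ansatz}
W=[t],\qquad t_{z_j}=z_j\cdot V_j,\qquad t_{z_N}=0,\qquad V_j=\sum_kV_{jk}\,p_k ,
\end{equation}
where $V_j=\tilde V_j-\tilde V_N$, and where $t_{p_j}$ and $V_{jk}$ depend only on the
products $p_k\cdot p_l$.

Derivatives of $[t]$ obey three rules, proved in Appendix A. Let
$\p_\alpha=\p/\p v_\alpha$ and
\[
\nabla_{\alpha\beta}=(1+\delta_{\alpha\beta})\frac{\p}{\p(v_\alpha\cdot v_\beta)},\qquad
s_\beta=\sum_\alpha\nabla_{\beta\alpha}t_\alpha,\qquad
C_{\alpha\beta}=b\cdot\p_\beta C_\alpha=-C_{\beta\alpha},
\]
with $b$ a constant vector. A function of scalar products makes sense in any dimension,
and a hat on an operator means that it acts in $D$ dimensions. In particular
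$\hat\Box_{\alpha\beta}$ is $\p_\alpha\cdot\p_\beta$ in $D$ dimensions. Then
\begin{align}
v_\alpha\cdot\p_\beta\,[t]&=[v_\alpha\cdot\p_\beta\,t]+\delta_{\alpha\beta}[t]-t_\alpha C_\beta,\label{R1}\\
\p_\alpha\cdot\p_\beta\,[t]&=[\hat\Box_{\alpha\beta}\,t]-s_\beta C_\alpha-s_\alpha C_\beta,\label{R2}\\
b\cdot\p_\beta\,[t]&=[b\cdot\p_\beta\,t]+\sum_\alpha t_\alpha C_{\alpha\beta}.\label{R3}
\end{align}
The second rule is the origin of the shift from $d$ to $D$.

\subsection{Conservation and dilatation Ward identities}

Applying \eqref{R1} to \eqref{ansatz} we find
\[
p_j\cdot\p_{z_j}W=(p_j\cdot V_j-t_{p_j})\,\omega_j,\qquad
p_N\cdot\p_{z_N}W=\omega_N\sum_jt_{p_j}.
\]
The identities \eqref{cons} are thus equivalent to
\begin{equation}\label{tp}
t_{p_j}=p_j\cdot V_j-\kappa_j,\qquad \sum_jp_j\cdot V_j=\kappa .
\end{equation}
This leaves $n^2-1$ free form factors, three at $d=4$ as in \cite{CLM}. The dilatation
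identity requires $W$ to have degree $n-1$ in the momenta, that is, $V_j$ to have degree
$-1$. We do not need to impose it, since it will follow from the other identities.

\subsection{Special conformal Ward identities}

Nothing in this subsection is restricted to spin one. We introduce
\[
h_j=p_j\cdot\p_{p_j}-z_j\cdot\p_{z_j},\qquad e_j=z_j\cdot\p_{p_j},\qquad
h_je_j-e_jh_j=-2e_j .
\]
For primaries of spin $\ell$ and dimension $d-2+\ell$, the special conformal generator
\cite{BMS,CLM} contracted with $b$ can be written as $\cK_b=\sum_j\cK_j$, with
\begin{equation}\label{K}
\cK_j=(b\cdot p_j)\,\p_{p_j}^2+2(b\cdot z_j)\,\p_{p_j}\!\cdot\p_{z_j}
-2(b\cdot\p_{p_j})\,h_j-2(b\cdot\p_{z_j})\,e_j .
\end{equation}
The identity to be solved is $\cK_bW=0$. The same expression in $D$ dimensions,
$\hat\cK_b$, is the generator for primaries of spin $\ell-1$ and dimension $D-3+\ell$.
For $\ell=1$ these are scalars of dimension $d$.

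From \eqref{R1} we have
\[
h_j[t]=[h_jt-t_{p_j}\psi_{p_j}+t_{z_j}\psi_{z_j}],\qquad
e_j[t]=[e_jt-t_{z_j}\psi_{p_j}].
\]
Using \eqref{R2} for the first two terms of \eqref{K} and \eqref{R3} for the last two,
we obtain, for any row $t$,
\begin{equation}\label{UY}
\cK_b[t]=[U]-2Y,
\end{equation}
where
\begin{align}
Y&=\sum_j\Big\{\sum_\alpha\big((h_jt_\alpha)\,C_{\alpha p_j}+(e_jt_\alpha)\,C_{\alpha z_j}\big)
+2t_{z_j}C_{z_jp_j}\Big\},\label{Y}\\
U&=\hat\cK_bt+2\sum_j\Big(b\cdot\p_{p_j}t_{p_j}+b\cdot\p_{z_j}t_{z_j}
-(b\cdot p_j)s_{p_j}-(b\cdot z_j)s_{z_j}\Big)\psi_{p_j}\nonumber\\
&\hspace{13mm}-2\sum_j\Big(b\cdot\p_{p_j}t_{z_j}+(b\cdot z_j)s_{p_j}\Big)\psi_{z_j}.\label{U}
\end{align}
A constant row contributes to neither $Y$ nor $U$.

Now let $\Phi$ be any function of the scalar products, and consider the row
\begin{equation}\label{tPhi}
t^\Phi_{p_j}=h_j\Phi,\qquad t^\Phi_{z_j}=e_j\Phi,\qquad t^\Phi_{z_N}=0 .
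\end{equation}
Operators on different legs commute and $C_{\alpha\beta}$ is antisymmetric, so
\[
Y=\sum_j(h_je_j-e_jh_j+2e_j)\Phi\;C_{z_jp_j}=0 .
\]
The last two terms of \eqref{K}, summed over $j$ and applied to $\Phi$, equal
$-2\sum_\beta(b\cdot v_\beta)s_\beta$. Therefore
\begin{equation}\label{Rdef}
\hat\cK_b\Phi=\sum_\beta(b\cdot v_\beta)R_\beta,\qquad
\begin{aligned}
R_{p_j}&=\hat\Box_{p_jp_j}\Phi-2s_{p_j},\\
R_{z_j}&=2\hat\Box_{p_jz_j}\Phi-2s_{z_j},\qquad R_{z_N}=-2s_{z_N}.
\end{aligned}
\end{equation}
In $D$ dimensions the $v_\beta$ are generically independent, so $\hat\cK_b\Phi=0$ means
that all $R_\beta$ vanish. To evaluate $U$ we use the commutation relations
\[
\hat\cK_b\,h_j=h_j\,\hat\cK_b+\hat\cK_j,\qquad
\hat\cK_b\,e_j=e_j\,\hat\cK_b+(b\cdot z_j)\hat\Box_{p_jp_j}+2(b\cdot\p_{p_j})\,e_j ,
\]
which follow from \eqref{K}. Inserting them in \eqref{U}, the terms
$b\cdot\p_{p_j}h_j\Phi$, $b\cdot\p_{z_j}e_j\Phi$ and $b\cdot\p_{p_j}e_j\Phi$ cancel. We are
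left with
\begin{equation}\label{inter}
\cK_b[t^\Phi]=[U],\qquad
\begin{aligned}
U_{p_j}&=h_j\hat\cK_b\Phi+(b\cdot p_j)R_{p_j}+(b\cdot z_j)R_{z_j},\\
U_{z_j}&=e_j\hat\cK_b\Phi+(b\cdot z_j)R_{p_j},\qquad U_{z_N}=0 .
\end{aligned}
\end{equation}
In particular $\hat\cK_b\Phi=0$ implies $\cK_b[t^\Phi]=0$.

\subsection{Solutions of the CWIs}

We return to spin one and prove the converse. Suppose that $W$, given by \eqref{ansatz}
and \eqref{tp}, satisfies $\cK_bW=0$. We first show that $V_j$ is a gradient. Consider
the one-form $V=\sum_jV_j\cdot dp_j$, whose exterior derivative has the blocks
\[
F_{jk}(u,u')=u'\cdot(u\cdot\p_{p_j})V_k-u\cdot(u'\cdot\p_{p_k})V_j=-F_{kj}(u',u).
\]
In \eqref{Y} the terms with an undifferentiated $V_j$ cancel. If $j(\alpha)$ denotes the
leg of $v_\alpha$, the remainder is
\begin{equation}\label{YF}
Y=\frac12\sum_{\alpha,\beta\neq z_N}C_{\alpha\beta}\,F_{j(\beta)j(\alpha)}(v_\beta,v_\alpha).
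\end{equation}

Choose $z_j=u_j$, where the $u_j$ are generic vectors with $\sum_ju_j=0$. The $2n$ vectors
$p_j,z_j$ then span a hyperplane, and we take $b$ normal to it. Since $t$ does not depend
on $z_N$, every term of $U$ contains a factor $b\cdot p_j$ or $b\cdot z_j$. Hence $U=0$,
and \eqref{UY} gives $Y=0$.

Next set $z_N=v_\gamma$ for some $\gamma\neq z_N$. The $C_{\alpha\beta}$ in \eqref{YF} vanish
unless $\alpha$ or $\beta$ equals $\gamma$. Exchanging two columns gives
$C_{\alpha\gamma}=-c_\alpha$, where $c_\alpha$ is $C_\alpha$ evaluated at $z_N=b$. By the
Schouten identity, the $c_\alpha$ are the coefficients of the unique linear relation
among the $p_j,z_j$, and they are not all zero. Thus $c_{p_j}=0$ and the $c_{z_j}$ are
equal. Taking $\gamma=p_k$ and $\gamma=z_k$, the equation $Y=0$ becomes
\begin{equation}\label{curl}
\sum_jF_{jk}(u_j,p_k)=0,\qquad \sum_jF_{jk}(u_j,u_k)=0 .
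\end{equation}
By continuity this holds whenever $\sum_ju_j=0$.

The first equation says that $F_{jk}(\,\cdot\,,p_k)$ is independent of $j$. In the second
we use $F_{kk}(u_k,u_k)=0$ and eliminate $u_k$. Keeping a single $u_j$ with $j\ne k$ shows
that $F_{jk}$ is an antisymmetric matrix, so that $F_{jk}=F_{kj}$. Keeping two shows that
$F_{jk}=F_{lk}$ for $j,l\neq k$. All off-diagonal blocks therefore equal one antisymmetric
matrix $B$.

For $u$ perpendicular to the momenta, $0=F_{jk}(u,u)=(V_{kj}-V_{jk})u^2$. So $V_{jk}$ is
symmetric, and
\[
V=\tfrac12\sum_{j,k}V_{jk}\,d(p_j\cdot p_k)
\]
is a form on the space of Gram matrices. Consequently $dV$ annihilates every variation
that preserves the Gram matrix. This gives $B(u,\cdot\,)=0$ for perpendicular $u$, and
\begin{equation}\label{rot}
\sum_jF_{jk}(Mp_j,\,\cdot\,)=0
\end{equation}
for every antisymmetric matrix $M$.

Evaluating \eqref{rot} on $p_k$ and using the first equation in \eqref{curl}, we get
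$B(Mp_N,p_k)=0$. Thus $B(u,p_k)=0$ for all $u\perp p_N$. Summing over $k$ and using
antisymmetry gives $B(\,\cdot\,,p_N)=0$, and then $B(\,\cdot\,,p_k)=0$ for every $k$. Hence
$B=0$. Now \eqref{rot} gives $F_{kk}(Mp_k,\cdot\,)=0$ and \eqref{curl} gives
$F_{kk}(p_k,\cdot\,)=0$, so $F_{kk}=0$ as well.

The form $V$ is closed, and the cone of positive definite Gram matrices is convex.
Therefore $V_j=\p_{p_j}\Phi$ for a function $\Phi(p_k\cdot p_l)$, and
$W=[t^\Phi-\sum_j\kappa_j\psi_{p_j}]$.

It remains to use \eqref{inter}. Since $\Phi$ has no polarizations, $R_{z_i}=0$. Take
$z_1,\dots,z_n$ to be an orthonormal basis of the plane perpendicular to the momenta, and
$b=z_N=z_k$. Then $U_{p_j}=0$ and $U_{z_j}=2\delta_{jk}R_{p_k}$, so that
$0=\cK_bW=2R_{p_k}\omega_k$ with $\omega_k\neq0$. Hence $R_{p_k}=0$. In summary, we have
proved the following.

\medskip\noindent{\bf Result 1.} {\it A parity-odd correlator of $n+1$ currents at
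$d=2n\geq4$ satisfies \eqref{cons} and $\cK_bW=0$ if and only if it has the form
\eqref{main}, where $\Phi(p_k\cdot p_l)$ obeys, in $d+2$ dimensions,
\begin{equation}\label{scalar}
\sum_j\Big((b\cdot p_j)\,\p_{p_j}^2-2(p_j\cdot\p_{p_j}+2)\,b\cdot\p_{p_j}\Big)\Phi=0,
\qquad \sum_jp_j\cdot\p_{p_j}\Phi=\kappa .
\end{equation}
The correlator determines $\Phi$ up to an additive constant.}
\medskip

These are the CWIs of $N$ scalars of dimension $d$. Their correlator has degree
$Nd-nD=0$, and $\kappa$ is the coefficient of its logarithmic scale dependence. The
gradient of $\Phi$ has degree $-1$, so $W$ obeys its dilatation identity with no anomaly.

The special role of leg $N$ is only apparent. Extend $\Phi$ in any way to $N$ independent
momenta and add the row $v_\alpha\cdot\p_{p_N}\Phi$ in \eqref{main}. The columns become
\begin{equation}\label{sym}
\mathbf p_i=(p_i\cdot\p_{p_i}\Phi-\kappa_i,\;p_i),\qquad
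\mathbf z_i=(z_i\cdot\p_{p_i}\Phi,\;z_i),\qquad
W=\det(\mathbf p_1,\mathbf z_1,\dots,\mathbf p_n,\mathbf z_n,\mathbf z_N).
\end{equation}
The second equation in \eqref{scalar} says that $\sum_i\mathbf p_i=0$. The determinant is
then symmetric in the $N$ pairs $(\mathbf p_i,\mathbf z_i)$, and $W$ inherits every Bose
symmetry of $\Phi$ and of the $\kappa_i$. Changing the $\kappa_i$ at fixed $\kappa$ adds the
Chern--Simons terms $C_{p_j}$.

\section{Explicit potentials}

\subsection{Multi-K integrals and the $\langle VVA\rangle$ and $\langle AAA\rangle$ correlators}

Let $\chi_\nu(u)=2^{1-\nu}u^\nu K_\nu(u)/\Gamma(\nu)$, so that $\chi_\nu(0)=1$. The scalar
contact solution \cite{BMS,simplex}, with its logarithmic divergence subtracted, is
\begin{equation}\label{PhiK}
\Phi_K=-\kappa\int_0^\infty\frac{dx}{x}\Big(\prod_i\chi_{n-1}(|p_i|x)-\theta(1-x)\Big).
\end{equation}
On functions of the magnitudes, the first equation in \eqref{scalar} is solved when the
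operators $\p_{|p_i|}^2+(3-d)|p_i|^{-1}\p_{|p_i|}$ give the same result for all $i$. Here
each of them multiplies the product by $x^2$. The second equation holds because the
dilatation acts on the product as $x\p_x$.

In \eqref{sym} the entries $z_i\cdot\p_{p_i}\Phi_K$ vanish for transverse polarizations.
With the notation $I_{\alpha\{\beta_i\}}=\int_0^\infty dx\,x^\alpha\prod_i|p_i|^{\beta_i}K_{\beta_i}(|p_i|x)$
we find
\begin{equation}\label{WK}
W_T=\sum_j(\kappa B_j-\kappa_j)\,C_{p_j}\Big|_{z_i\to\pi_iz_i},\qquad
B_j=\Big(\frac{2^{2-n}}{(n-2)!}\Big)^{N}p_j^2\;I_{n^2-1\{n-1-\delta_{ij}\}} .
\end{equation}
This is the vertex $A\wedge dA\wedge\dots\wedge dA$ evaluated on the transverse
bulk-to-boundary propagators $\pi_iz_i\,\chi_{n-1}(|p_i|x)$ of AdS$_{d+1}$, that is, the
Chern--Simons diagram of \cite{AdS}. At $d=6$, for instance,
$B_1=p_1^2I_{8\{1,2,2,2\}}/16$.

At $d=4$ the $VVA$ correlator of \cite{CLM} has $\kappa_1=\kappa_2=0$ and $\kappa_3=8ia$.
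For transverse polarizations \eqref{WK} reads
\[
W_T=8ia\,\Big(p_2^2\,I_{3\{1,0,1\}}\,\ep(p_1,z_1,z_2,z_3)-p_1^2\,I_{3\{0,1,1\}}\,\ep(p_2,z_1,z_2,z_3)\Big),
\]
which is their result, including the normalization. Choosing $\kappa_i=\kappa/3$ replaces
$B_j$ by $B_j-1/3$ and gives their $AAA$ correlator, with no regulator.

\subsection{An infinite family at $d\geq6$}

Consider the $D$-dimensional conformal correlators
\begin{equation}\label{Gnu}
G_\nu=\prod_{i<i'}|y_i-y_{i'}|^{-2\nu_{ii'}},\qquad \nu_{ii'}=\nu_{i'i}\geq0,\qquad
\sum_{i'\neq i}\nu_{ii'}=d ,
\end{equation}
with $y_N=0$. We require
\begin{equation}\label{conv}
\sum_{i<i'\in S}\nu_{ii'}<N(|S|-1)\qquad\text{for every subset $S$ with }2\leq|S|\leq n .
\end{equation}
By power counting, $G_\nu$ is then locally integrable except at the origin, where it
diverges logarithmically. The conditions hold at $\nu_{ii'}=2$ and nearby, so they define
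a family with $N(N-3)/2$ parameters.

Introduce a Schwinger parameter $\lambda_{ii'}$ for each nonzero exponent, and define $L$ by
$\sum\lambda_{ii'}(y_i-y_{i'})^2=\sum L_{jk}\,y_j\cdot y_k$. We take the Fourier transform,
subtract its value at $p_j\cdot p_k=\delta_{jk}$ under the integral, and integrate over the
overall scale of $\lambda$. After normalization this gives
\begin{equation}\label{Phinu}
\Phi_\nu=\frac\kappa2\int d\mu_\nu\,\log\frac{\sum_{j,k}L^{-1}_{jk}\,p_j\cdot p_k}{\tr\,L^{-1}},
\qquad
d\mu_\nu\propto\frac{\delta(1-\sum\lambda)}{(\det L)^{N}}\prod\lambda_{ii'}^{\nu_{ii'}-1}d\lambda_{ii'} .
\end{equation}
The mass of this measure is proportional to the integral of $G_\nu$ over the unit sphere.
It is therefore finite, and we normalize it to one. The argument of the logarithm lies
between the extreme eigenvalues of the Gram matrix. So $\Phi_\nu$ is locally integrable,
and smooth for independent momenta.

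The second equation in \eqref{scalar} is evident. For the first, the subtraction changes
$G_\nu$ only at the origin, so $\hat\cK_b\Phi_\nu$ is a polynomial. It is also homogeneous
of degree $-1$, and must vanish.

For $\kappa\neq0$ the $\Phi_\nu$ are linearly independent modulo constants, because the $G_\nu$
are linearly independent. When $N\geq4$ there are infinitely many of them, also after
symmetrization. Their differences have $\kappa=0$. We conclude from Result 1 that {\it for
$d\geq6$ the solutions with prescribed $\kappa_i$ form an infinite-dimensional affine space}.
The uniqueness found in \cite{CLM} reflects the absence of cross ratios at three points.

\subsection{Perturbative realization of the correlator}

In coordinate space, the parity-odd part of a Weyl fermion loop is a chiral trace divided
by $\prod_i|x_i-x_{i+1}|^d$. The trace is a polynomial with the conformal weights of the
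structure $E$ of Section 4.3. By the classification given there, it is $E$ times a function
of cross ratios. This function is a polynomial of degree zero, since the coefficients of
$E$ have no common factor, and is therefore constant.

The remaining factors $|x_i-x_{i+1}|^{-d}$ are massless scalar propagators in $D$ dimensions.
They correspond to $\nu_{i,i+1}=n$ in \eqref{Gnu}, which satisfies \eqref{conv}. By
Appendix B, the fermion loop is given, up to contact terms, by \eqref{main} with the scalar
$N$-gon as its potential:
\begin{equation}\label{loop}
\Phi_{\rm loop}=\frac\kappa2\Big\langle\log\sum_{r<s}\xi_r\xi_s\,(p_{r+1}+\dots+p_s)^2\Big\rangle .
\end{equation}
The average is over the simplex of Feynman parameters $\xi_1,\dots,\xi_N$ and over the
orderings of the legs.

For $N\geq4$ we can move along a line in the space of Gram matrices that changes
$(p_1+p_2)^2$ and keeps every $p_i^2$ fixed. On this line $\Phi_K$ is constant, whereas
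$\Phi_{\rm loop}/\kappa$ is strictly concave, being an average of logarithms of linear
functions that are not all constant. The fermion loop and the Chern--Simons vertex thus
give different solutions with the same anomaly for every $d\geq6$.

\section{Correlators with stress tensors and higher spins}

\subsection{Conservation and trace Ward identities}

Let $\Phi$ now be a parity-even function of degree $\ell_i-1$ in $z_i$, with $\ell_i\ge1$. We
assume that it is conserved and traceless in $D$ dimensions,
$p_i\cdot\p_{z_i}\Phi=\hat\Box_{z_iz_i}\Phi=0$, and that its CWIs are violated at most by
polynomials. This means that the $R_\beta$ in \eqref{Rdef} and the scale anomaly
\[
\cA=\Big(\sum_jp_j\cdot\p_{p_j}-\sum_i(\ell_i-1)\Big)\Phi
\]
are polynomials. The function $\cA$ is conserved, because $\Phi$ is. For constants $c_i$ with
$\sum_ic_i=1$ we define
\begin{equation}\label{Wspin}
W=\Big[t^\Phi-\cA\sum_jc_j\psi_{p_j}\Big],
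\end{equation}
which has degree $\ell_i$ in $z_i$.

Commuting $p_j\cdot\p_{z_j}$ through $h_k$ and $e_k$ gives
$p_j\cdot\p_{z_j}t^\Phi=(h_j\Phi)\psi_{z_j}$. By \eqref{R1}, the divergence of $W$ on leg
$j$ is then $c_j\cA\,\omega_j$. On leg $N$ the same commutation gives
$p_N\cdot\p_{z_N}t^\Phi_\alpha=v_\alpha\cdot\p_{z_N}\Phi$ for $\alpha\neq z_N$. By the Schouten
identity, the determinant of this row is $-(\ell_N-1)\Phi\,\omega_N$. Adding the term
$\omega_N\sum_j(h_j\Phi-c_j\cA)$ from \eqref{R1}, we obtain $c_N\cA\,\omega_N$.

For the trace we use $\hat\Box_{z_jz_j}t^\Phi=2(\hat\Box_{p_jz_j}\Phi)\psi_{z_j}$ and
$\hat\Box_{z_Nz_N}t^\Phi=0$ in \eqref{R2}. Together with \eqref{inter}, this gives the
following.

\medskip\noindent{\bf Result 2.} {\it For all spins, the correlator \eqref{Wspin} satisfies
\begin{equation}\label{res2}
p_i\cdot\p_{z_i}W=c_i\,\cA\,\omega_i,\qquad \p_{z_i}^2[t^\Phi]=R_{z_i}\,\omega_i .
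\end{equation}
Its traces and $\cK_bW$ are polynomials. They vanish identically if $\hat\cK_b\Phi=0$ and
$c_N=1$.}
\medskip

Suppose that legs $1,\dots,r$ are stress tensors and the others are currents, and that
\[
\cA=P(f_1,\dots,f_r),\qquad f_i=p_i\wedge z_i ,
\]
where $P$ is a multilinear combination of products of traces of the matrices $f_i$. Each
$f_i$ is annihilated by $h_i$ and $e_i$, so $[t^{\cA}]=0$ by the row operation used in
\eqref{sym}. Hence $W$ is scale invariant.

For a metric perturbation $z_\mu z_\nu e^{ip\cdot x}$, the linearized curvature two-form is
$R^{\rho\sigma}\propto f^{\rho\sigma}f$. The first identity in \eqref{res2} is therefore the
lowest-order descent \cite{ZWZ,AGW} of the anomaly polynomial $P(R,\dots,R)\,F^{N-r}$.
{\it The anomaly polynomial of $W$ is the scale anomaly of $\Phi$}, with the curvature
replaced by an abelian field strength and the gauge curvature by a scalar source.

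\subsection{Gravitational and mixed anomalies}

Every $P$ can be realized. Let $\mathbf e$ be a unit vector along the radial coordinate $x$ of
AdS$_{D+1}$. Up to a phase, the field strength of the Maxwell solution with boundary
value $z_i$ is
\[
\mathbf F_i=\chi_n(|p_i|x)\,f_i+\frac{\mathrm i\,x}{d-2}\,\chi_{n-1}(|p_i|x)\;
\mathbf e\wedge\big(p_i^2z_i-(p_i\cdot z_i)p_i\big).
\]
We set
\begin{equation}\label{PhiP}
\Phi_P=-\int_0^\infty\frac{dx}{x}\Big(P(\mathbf F_1,\dots,\mathbf F_r)\prod_{i>r}\chi_{n-1}(|p_i|x)
-\theta(1-x)\,P(f_1,\dots,f_r)\Big),
\end{equation}
with flat contractions inside $P$. This function is conserved because $\mathbf F_i$ is gauge
invariant, and traceless because it is at most linear in each $z_i$. The scaling
$\mathbf F_i(\lambda p_i,x)=\lambda\mathbf F_i(p_i,\lambda x)$ gives $\cA=P(f_1,\dots,f_r)$.

To find $\hat\cK_b\Phi_P$, note that the first term is a covariant AdS vertex. The volume
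element, the $r$ inverse metrics and the $N-r$ scalar solutions $x^2\chi_{n-1}$ combine into
the power $x^{-D-1+2r+2(N-r)}=x^{-1}$. An isometry therefore changes the cut-off integral
only by moving the cutoff, which it rescales by the conformal factor $\sigma(y)\propto b\cdot y$.
The subtracted term is conformally invariant. As the cutoff is removed, the variation
tends to a multiple of
\[
\int d^Dy\;\sigma(y)\,P(F_1,\dots,F_r)\,\phi_{r+1}\cdots\phi_N ,
\]
where $F_i$ and $\phi_i$ are the boundary field strengths and scalar sources. This is local,
so $\hat\cK_b\Phi_P$ is a polynomial. If $r<N$, the source $\phi_N$ is undifferentiated and
is located at $y=0$, where $\sigma=0$. In that case $\hat\cK_b\Phi_P=0$.

For a mixed anomaly, \eqref{Wspin} and \eqref{PhiP} with $c_N=1$ thus give an exact solution
of the CWIs, with conserved and traceless stress tensors. The choice $n=r=2$ and
$P=\tr f_1f_2$ has the Ward identities of the $\langle TTJ_5\rangle$ of \cite{CLM2}. For a
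purely gravitational anomaly, the trace and special conformal identities hold up to
polynomials, which follow from \eqref{UY} and \eqref{res2}. At $d=6$, the symmetrizations of
$\tr f_1f_2f_3f_4$ and $\tr f_1f_2\,\tr f_3f_4$ give $\langle TTTT\rangle$ correlators with
the anomalies $\tr R^4$ and $(\tr R^2)^2$.

\subsection{Comparison with the coordinate space parameterization}

We use the following facts from \cite{CPPR}. A symmetric traceless primary of spin $\ell$ and
dimension $\Delta$ is encoded by a function of $P,Z\in\mathbb R^{d+1,1}$ (complexified) on the
locus $P^2=Z^2=P\cdot Z=0$. This function has degree $-\Delta$ in $P$, is a polynomial of
degree $\ell$ in $Z$, and is annihilated by $P\cdot\p_Z$. It can be extended off the locus so
that the last property holds identically. For such an extension and $\Delta=d-2+\ell$, the
operator is conserved exactly when
\begin{equation}\label{Cop}
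\mathcal C_d=\Big(\frac d2-1+Z\cdot\p_Z\Big)\p_P\cdot\p_Z-\frac12(Z\cdot\p_P)\,\p_Z^2
\end{equation}
gives zero on the locus.

With $N$ points there are exactly $2N=d+2$ embedding vectors. By classical invariant theory
\cite{Weyl}, any parity-odd correlator has the form
\begin{equation}\label{EG}
E\,G,\qquad E=\ep(P_1,Z_1,\dots,P_N,Z_N),
\end{equation}
where $G$ is a function of the scalar products and a polynomial in the $Z_i$. There are no
Gram relations among $2N$ vectors in $2N$ dimensions, so $G$ extends uniquely to $D$
dimensions. The factor $E$ has degree one in each $P_i$ and $Z_i$, and it is annihilated by
$P_i\cdot\p_{Z_i}$ and $Z_i\cdot\p_{P_i}$. Hence $G$ is a conformal correlator of spins $\ell_i-1$ and
dimensions $d-1+\ell_i=D-2+(\ell_i-1)$.

Let $\alpha,\beta$ now label the $2N$ embedding vectors $v_\alpha$. We have
$v_\alpha\cdot\p_\beta E=\delta_{\alpha\beta}E$ and $\p_\alpha\cdot\p_\beta E=0$, so that
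\[
\p_\alpha\cdot\p_\beta(EG)=E\,(\p_\alpha\cdot\p_\beta+2\nabla_{\alpha\beta})\,G .
\]
By \eqref{lap}, the operator on the right is $\p_\alpha\cdot\p_\beta$ in two more dimensions.
Moving $Z\cdot\p_Z$ through $E$ also turns $d/2$ into $D/2$. Therefore
$\mathcal C_d(EG)=E\,\mathcal C_DG$ on every leg, which proves the following.

\medskip\noindent{\bf Result 3.} {\it At separated points, multiplication by $E$ is a bijection
from the parity-even conserved $N$-point structures of spins $\ell_i-1$ in $d+2$ dimensions to
the parity-odd conserved $N$-point structures of spins $\ell_i$ in $d$ dimensions. Spin zero
means a scalar of dimension $d$, with no conservation condition.}
\medskip

Appendix B shows that this is the same map as \eqref{Wspin}. Under an integrability
condition stated there, if $\Phi$ is the Fourier transform of $G$, then $[t^\Phi]$ is a constant
times the Fourier transform of $EG$, up to contact terms.

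\section{Nonrenormalization theorem}

Although the anomaly does not determine $W$ for $d\geq6$, it still determines its soft limit.
Consider $n$ vector currents and one axial current, so that $\kappa_j=0$ and $\kappa_N=\kappa$.
In terms of the two-forms $f_j$, \eqref{main} becomes
\begin{equation}\label{forms}
W=\sum_j\ep\Big(\iota_{V_j}f_j\wedge\bigwedge_{k\neq j}f_k\wedge z_N\Big),\qquad V_j=\p_{p_j}\Phi ,
\end{equation}
where $\iota_V(p\wedge z)=(V\cdot p)z-(V\cdot z)p$.

Scale $p_1,\dots,p_{n-1}$ to zero by a common factor $\eta$, keeping $p_n=p$ fixed. We assume that
the limit is regular in the following sense. The function $\Phi$, its first derivatives and its
second derivatives in $p$ are continuous there, and its second derivatives in the soft momenta
are $o(1/\eta)$. This holds, for example, for \eqref{PhiK}.

In the limit, rotation and scale covariance give $\Phi=\frac\kappa2\log p^2+{\rm const}$, hence
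$V_n=\kappa p/p^2$, and $V_j=\rho_j\,p/p^2$ with constants $\rho_j$ for $j<n$. In the first
equation of \eqref{scalar}, the hard leg contributes $\kappa(d-2)\,b\cdot p/p^2$ and each soft
leg contributes $-4\rho_j\,b\cdot p/p^2$. Therefore
\[
\sum_{j<n}\rho_j=\frac{n-1}{2}\,\kappa .
\]

At leading order $W$ is linear in each soft field strength, and we set all of them equal to a
constant two-form $F$. Only the sum of the $\rho_j$ then enters \eqref{forms}:
\[
W=\frac{\kappa}{p^2}\,\ep\Big(\tfrac12\,\iota_p(F^{n-1})\wedge f_n\wedge z_N+F^{n-1}\wedge\iota_pf_n\wedge z_N\Big).
\]
We eliminate the first term with the Schouten identity $\iota_p(F^{n-1}\wedge f_n\wedge z_N)=0$, and
use $\iota_pf_n=p^2\pi z_n$, where $\pi$ projects transversely to $p$. The result is
\begin{equation}\label{soft}
W=\ep\Big(F^{n-1}\wedge\big(w_T\,p^2\,\pi z_n\wedge\pi z_N-w_L\,(p\cdot z_N)\,p\wedge z_n\big)\Big),
\qquad w_L=2\,w_T=\frac{\kappa}{p^2}.
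\end{equation}
At $d=4$ this is Vainshtein's relation \cite{Vainshtein}. It holds in every even dimension for
every conformal solution with a regular soft limit, whatever its dependence on the cross ratios.

\section{Conclusions}

We have solved the anomalous CWIs for the parity-odd correlator of $n+1$ currents at $d=2n$. Its
$n^2-1$ transverse form factors derive from one potential, which is a scalar conformal correlator
in $d+2$ dimensions. The anomaly fixes the scale dependence of the potential and the soft limit
of the correlator. It fixes the whole correlator only at $d=4$.

For spin one, the classification is complete among smooth functions of independent momenta. For
higher spins, the determinant produces solutions in momentum space and the classification is
complete at separated points. We have not classified the contact terms in that case, nor shown
that every $G$ admits a renormalization that satisfies the hypotheses of Section 4.1. It also
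remains to be understood which potentials can occur in a unitary theory.

\appendix
\section{Schouten identities}

For a function $\varphi$ of the scalar products,
$\p_\alpha\varphi=\sum_\beta v_\beta\nabla_{\beta\alpha}\varphi$. In $m$ dimensions this gives
\begin{equation}\label{lap}
\p_\alpha\cdot\p_\beta\,\varphi=m\,\nabla_{\alpha\beta}\varphi+
\sum_{\gamma,\delta}(v_\gamma\cdot v_\delta)\nabla_{\alpha\gamma}\nabla_{\beta\delta}\,\varphi ,
\end{equation}
so raising $m$ by two adds $2\nabla_{\alpha\beta}$.

The cofactor $C_\gamma$ is the determinant whose column $\gamma$ is $(1,0)$ and whose other top
entries vanish. The operator $u\cdot\p_\beta$ replaces $v_\beta$ by $u$ in it. Exchanging two
columns shows that $C_{\alpha\beta}=-C_{\beta\alpha}$ and that
\begin{equation}\label{cof}
v_\alpha\cdot\p_\beta\,C_\gamma=\delta_{\alpha\beta}C_\gamma-\delta_{\alpha\gamma}C_\beta .
\end{equation}
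Moreover $\p_\alpha\cdot\p_\beta C_\gamma=0$, by the antisymmetry of the $\ep$ tensor. The rules
\eqref{R1} and \eqref{R3} now follow from the Leibniz rule. For \eqref{R2}, one cross term is
\[
\sum_\gamma\p_\alpha C_\gamma\cdot\p_\beta t_\gamma
=\sum_{\gamma,\delta}(v_\delta\cdot\p_\alpha C_\gamma)\nabla_{\delta\beta}t_\gamma
=[\nabla_{\alpha\beta}t]-s_\beta C_\alpha ,
\]
and the other has $\alpha$ and $\beta$ exchanged. By \eqref{lap}, the two terms
$[\nabla_{\alpha\beta}t]$ convert $\p_\alpha\cdot\p_\beta$ into $\hat\Box_{\alpha\beta}$.

\section{Fourier transform of the parity-odd structure}

Write $y_j=(x_j,w_j)\in\mathbb R^d\times\mathbb R^2$, with $y_N=0$ and $z_i\in\mathbb R^d$. Define the row
\[
\tau_{y_j}=\tfrac12y_j^2,\qquad\tau_{z_j}=z_j\cdot y_j,\qquad\tau_{z_N}=0 .
\]
On the section $P=(1,x^2,x)$, $Z=(0,2z\cdot x,z)$, the structure $E$ is a constant times
$[\tau]$, evaluated at $w=0$ with $x_j$ in place of $p_j$. We normalize this constant to one.

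Let $S_j=\sum_\alpha\tau_\alpha\nabla_{\alpha y_j}$. Let $\mathcal F_d$ and $\mathcal F_D$ be the
Fourier transforms with kernel $e^{\mathrm i\sum p\cdot y}$ in $d$ and $D$ dimensions, both
evaluated at $p_j\in\mathbb R^d$. We claim that for an invariant function $G$
\begin{equation}\label{FT}
(2\pi)^n\,\mathcal F_d(EG)=\det\begin{pmatrix}
-\mathcal F_D\big((S_j+2)G\big)&\mathcal F_D(\tau_{z_i}G)\\ \mathrm ip_j&z_i\end{pmatrix},
\end{equation}
with the columns ordered as in \eqref{main}.

First take $G=\exp(-\frac12\sum L_{jk}\,y_j\cdot y_k+\sum M_{ij}\,z_i\cdot y_j)$. Then
$\mathcal F_d(EG)=\mathcal F_d(G)\langle E\rangle$, where the Gaussian average has covariance
$L^{-1}_{jk}\delta^{\mu\nu}$ and means
$m_k=\sum_jL^{-1}_{kj}(\mathrm ip_j+\sum_iM_{ij}z_i)$. Contractions between two lower entries of
$E$ vanish by antisymmetry. By \eqref{cof}, the contraction of $\tau_{z_k}$, or of $\tau_{y_k}$
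with $k\neq l$, with the lower entry $x_l$ gives $-L^{-1}_{kl}$ times the cofactor of
$\tau_{y_l}$. Hence $\langle E\rangle$ is a determinant with lower entries $m_l,z_i$ and top entries
\[
\tfrac12m_l^2+\tfrac d2L^{-1}_{ll}-\sum_{k\neq l}L^{-1}_{kl}-\sum_kL^{-1}_{kl}
=\langle\tau_{y_l}\rangle_D-2\sum_kL^{-1}_{kl},\qquad\langle\tau_{z_i}\rangle_D ,
\]
where $\langle\;\rangle_D$ is the same average in $D$ dimensions.

Multiply the $y$ columns by the matrix $L$, and subtract from the $j$-th of them
$\sum_iM_{ij}$ times column $z_i$. Its lower entry becomes $\mathrm ip_j$ and its top entry
becomes $-\langle S_jG/G+2\rangle_D$, while the determinant is multiplied by $\det L$. Since
$\mathcal F_D(G)=(2\pi)^n\mathcal F_d(G)/\det L$, this proves \eqref{FT} for Gaussians.
Polynomial dependence on the $z_i\cdot y_j$ is obtained by differentiating with respect to $M$.

In coordinate space, \eqref{FT} expresses $EG$ at $w=0$ through at most $n$ derivatives in $x$ of
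integrals over $w$. For independent $x_j$ these integrals involve only positive definite Gram
matrices. A smooth compactly supported function of the Gram matrix is, by Fourier inversion, a
superposition of Gaussians with $L=1+\mathrm iL'$ and $L'$ real symmetric. The identity therefore
holds for $G$ multiplied by a smooth cutoff in $\sum_jy_j^2/\Lambda^2$.

We assume that $G$ is smooth at separated points, and that $G$, $S_jG$ and their first $n$
derivatives in $x$ are absolutely integrable over $w$, locally uniformly in separated $x$. The
cutoff can then be removed, and by continuity the identity holds at all separated points.

Finally, let $G$ be conformal, with dimensions $\Delta_j=D-3+\ell_j$. Its special conformal identity is
\[
\sum_j\Big(2(b\cdot y_j)(y_j\cdot\p_{y_j}+\Delta_j)-y_j^2\,b\cdot\p_{y_j}
+2(b\cdot z_j)\,y_j\cdot\p_{z_j}-2(z_j\cdot y_j)\,b\cdot\p_{z_j}\Big)G=0 ,
\]
and the coefficient of $b\cdot y_j$ gives $S_jG=(y_j\cdot\p_{y_j}+\Delta_j)G$. With
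$\Phi=\mathcal F_D(G)$, the top entries of \eqref{FT} become
$(p_j\cdot\p_{p_j}+D-\Delta_j-2)\Phi=h_j\Phi$ and $-\mathrm ie_j\Phi$. We arrive at
\begin{equation}
\mathcal F_d(EG)=\frac{\mathrm i^{\,n-1}}{(2\pi)^n}\,[t^\Phi]
\end{equation}
up to contact terms.

The integrability assumption holds for the $G_\nu$ of Section 3.2. When the points separate into
$g$ groups at large $w$, \eqref{conv} makes $G_\nu$ decay faster than $|w|^{-2g}$. The measure grows
as $|w|^{2g-2}$, and $y_j\cdot\p_{y_j}$ costs at most one power.

\end{document}
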